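# Picard numbers of smooth hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $Y$ be a smooth connected complex projective variety of dimension $2m+1$, with $m\ge 1$, and let $\mathcal O(1)$ be a very ample line bundle on $Y$. For a smooth hypersurface $X\in|\mathcal O(d)|$, denote by $\rho(X)$ the dimension of the space of Hodge classes in $H^{2m}(X,\mathbb Q)$. Define $\rho(Y)$ in the same way from $H^{2m}(Y,\mathbb Q)$. When $m=1$ these are the Picard numbers. Two facts are classical:

- we have $\rho(Y)\le\rho(X)\le h^{m,m}(X)$;
- if $d$ is large and $X$ is very general, then $\rho(X)=\rho(Y)$.

This article concerns the problem of which values $\rho(X)$ takes in a given degree.

For quartic surfaces in $\mathbb P^3$, the period map shows that every value from $1$ to $20$ occurs. Schütt [Sc] proved that every value from $1$ to $45$ occurs for quintics, provided that one allows rational double points and passes to the minimal resolution. For smooth surfaces of large degree, the known computations mostly concern special equations. For instance, the Fermat surface has Picard number $3(d-1)(d-2)+1$ when $d$ is prime to $6$ [AS]. We show that the Picard numbers of smooth surfaces fill an interval of length asymptotic to $d^2$.

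**Theorem 1.** *Let $d\ge4$ and let $r$ be an integer with*
$$1\le r\le (d-1)\bigl(d-1-\sqrt{2d}\,\bigr).$$
*There is a smooth surface $X\subset\mathbb P^3$ of degree $d$, defined over $\mathbb Q$, such that $\operatorname{Pic}(X_{\mathbb C})$ has rank $r$. This group is generated by the hyperplane class and by lines defined over $\mathbb Q$.*

The existence statement over $\mathbb C$ extends to every ambient variety. Put $(2m-1)!!=1\cdot3\cdots(2m-1)$.

**Theorem 2.** *There is a constant $C$, depending only on $(Y,\mathcal O(1))$, such that for every $d\geq 1$ and every integer $r$ with*
$$\rho(Y)\le r\le (2m-1)!!\;d^{\,m+1}-C\,d^{\,m+1-\frac1{m+1}}$$
*there is a smooth $X\in|\mathcal O(d)|$ with $\rho(X)=r$.*

*If $Y=\mathbb P^{2m+1}$ with its usual $\mathcal O(1)$, and if $m\le2$ or $d$ is prime, then $X$ can be chosen to satisfy the Hodge conjecture.*

An explicit range is given in Section 3.1. The Fermat hypersurface of dimension $2m$ has $\rho=O(d^{m+1})$ (Proposition 3), so the interval has the same order of magnitude as that example.

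The theorems do not determine the whole set of values. In particular they say nothing about its maximum, for which see [Be]. For surfaces in $\mathbb P^3$, the leading term $d^2$ is the most that can be obtained from the components of a fixed base curve: a curve lying on two distinct smooth surfaces of degree $d$ has degree at most $d^2$.

The closest earlier results are the Noether–Lefschetz theorems with base locus. They are due to Lopez [Lo] and Brevik–Nollet [BN] for surfaces, and to Otwinowska [Ot], Otwinowska–Saito [OS] and Di Gennaro–Franco [DF] in higher dimension. The last three papers prove that monodromy is irreducible on the orthogonal complement of the ambient classes and the classes of the base locus. We use a statement of the same form.

These works take base loci cut out by equations of degree less than $d$. This is the case $e=d$ of our construction, which is essentially covered by them and yields only about $d^{m+1}/(m+1)!$ values. To reach the range of Theorem 2 we use base loci that contain divisors of $X$. For $m\ge 2$, the ideal of such a locus is never generated in degree less than $d$ [Ot, Théorème 1].

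The proof runs as follows. We consider equations
$$G+AK=0,$$
where $G$ is a fixed form in $2m$ variables, $A$ is a product of $d-e$ linear forms in the two remaining variables, and $K$ has degree $e$. Each factor of $A$ cuts out a cone over $\{G=0\}$, and this cone contributes a block of Hodge classes whose size has order $d^m$. We fill the gap between consecutive blocks by making $K$ vanish on linear spaces, added one at a time. This is possible with $e$ much smaller than $d$.

Section 1 counts the classes obtained in this way (Proposition 1). Section 2 shows that a very general member of the family has no others (Proposition 2). Section 3 concludes by letting $e$ vary.

Unless otherwise stated, cohomology has rational coefficients, and $h$ denotes the hyperplane class.

## 1. Hypersurfaces containing cones and linear spaces

### 1.1. The family and its fixed classes

Assume $md\ge 2m+2$. Let $P=\mathbb P^{2m+1}$ have coordinates $(x_s,y_s)_{0\le s\le m}$. For each $s$, choose pairwise non-proportional linear forms $\ell_{s,0},\dots,\ell_{s,d-1}$ in $x_s,y_s$. Put
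$$f_s=\prod_{k=0}^{d-1}\ell_{s,k},\qquad G=f_1+\dots+f_m,$$
$$X_0=\{f_0+G=0\},\qquad Z=\{x_0=y_0=G=0\}.$$
Since the $f_s$ have distinct roots, $X_0\subset P$ and $Z\subset\mathbb P^{2m-1}$ are smooth hypersurfaces.

Let $T\subset H^{2m-2}(Z)$ be the orthogonal complement of $h^{m-1}$, and let $\kappa$ be the dimension of the space of Hodge classes in $T$. If $m=1$, then $Z$ consists of $d$ points and $\kappa=d-1$.

The hypersurface $X_0$ contains the following subvarieties:

- for $0\le k\le d-1$, the cone $C_k=\{\ell_{0,k}=G=0\}$ over $Z$, whose vertex $o_k$ lies on the line $\{x_s=y_s=0 \text{ for } s\ge1\}$;
- for $a\in\{0,\dots,d-1\}^{m+1}$, the $m$-dimensional linear space $L_a=\{\ell_{0,a_0}=\dots=\ell_{m,a_m}=0\}$.

Fix an integer $e$ with $2\le e\le d$. By a *staircase* we mean a subset
$$\Lambda\subset\{a\in\mathbb N^{m+1}: |a|\le e-2\},\qquad |a|=\textstyle\sum_s a_s,$$
such that $a\in\Lambda$ and $b\le a$ coordinatewise imply $b\in\Lambda$. By removing maximal elements one at a time, we obtain staircases of every cardinality between $0$ and $\binom{e+m-1}{m+1}$.

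Given a staircase $\Lambda$, let $I$ be the ideal generated by the forms
$$q_b=\prod_{s=0}^m\ \prod_{k<b_s}\ell_{s,k},\qquad b\notin\Lambda,\quad |b|\le e-1 .$$
This way of replacing monomials by products of distinct linear forms goes back to Hartshorne [Ha]. Put
$$A=\prod_{k=e}^{d-1}\ell_{0,k},\qquad W=\bigcup_{a\in\Lambda}L_a,\qquad B=W\cup\bigcup_{k=e}^{d-1}C_k .$$

Let $\delta$ be the degree of $Y$ and let $\pi:Y\to P$ be a finite linear projection. After composing $\pi$ with a general automorphism of $P$, Kleiman's transversality theorem allows us to assume that:

- $\pi$ is étale over each $o_k$;
- $\pi$ is transverse to $X_0$, to each $L_a$, to each hyperplane $\{\ell_{0,k}=0\}$, and to each $C_k\setminus\{o_k\}$.

In particular $\pi^{-1}(L_a)$ is a smooth linear section of $Y$ of positive dimension, hence irreducible. When $(Y,\mathcal O(1))=(P,\mathcal O(1))$ we take $\pi=\mathrm{id}$. We use the same letter for a form on $P$ and for its pull-back to $Y$.

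Consider the linear system
$$E=\mathbb C\,G+A\cdot I_{e-1}\cdot H^0(Y,\mathcal O(1))\ \subset\ H^0(Y,\mathcal O(d)).$$
Let $\mathbb P(E)$ be the space of lines in $E$, and let $\mathcal S\subset\mathbb P(E)$ be the open set of those $F$ whose zero scheme $X_F$ is smooth. Since
$$f_0=A\cdot q_{(e-1,0,\dots,0)}\cdot\ell_{0,e-1},$$
the set $\mathcal S$ contains $F_0=f_0+G$, for every choice of $e$ and $\Lambda$. Finally put
$$U=Y\setminus\pi^{-1}\bigl(W\cup\{A=0\}\bigr),\qquad U_F=U\cap X_F .$$

**Lemma 1.** *The system $E$ embeds $U$ as a locally closed subvariety of a projective space. For $F\in\mathcal S$ we have $X_F\setminus U_F=\pi^{-1}(B)$.*

*Proof.* We first check that the zero set of $I$ is $W$. If $a\in\Lambda$ and $b\notin\Lambda$, then $a_s<b_s$ for some $s$, so $q_b$ vanishes on $L_a$.

Conversely, let $x\notin W$. Let $c_s$ be the least $k$ with $\ell_{s,k}(x)=0$, or $c_s=d$ if there is none. Then $c\notin\Lambda$. Choose $b\le c$ minimal outside $\Lambda$. We have $|b|\le e-1$ and $q_b(x)\ne0$.

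Thus $I_{e-1}$ has no base point on $U$. The products in $A\cdot I_{e-1}\cdot H^0(Y,\mathcal O(1))$ map $U$ to the graph of the morphism given by $I_{e-1}$, followed by a Segre embedding. They therefore embed $U$, and so does the larger system $E$.

Every element of $E$ vanishes on $\pi^{-1}(B)$. If $e<d$ and $F\in\mathcal S$, then $F$ is not divisible by $A$, because $X_F$ is irreducible and reduced. So $F$ is a nonzero multiple of $G$ modulo $A$, which gives the second assertion. ∎

For $F\in\mathcal S$, define
$$N_F=\ker\bigl(H^{2m}(X_F)\to H^{2m}(U_F)\bigr),\qquad H_F=H^{2m}(Y)+N_F,\qquad V_F=H_F^{\perp}.$$
By [D2, 8.2.8], the space $N_F$ is the sum of the Gysin images of the cohomology of desingularizations of the components of $\pi^{-1}(B)$. These components do not depend on $F$. So $H_F$ is a constant sub-variation of Hodge structure over the connected variety $\mathcal S$. We denote by $r(e,\Lambda)$ the dimension of its space of Hodge classes.

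The space $H^{2m}(X_F)$ is the orthogonal direct sum of $H^{2m}(Y)$ and the vanishing cohomology, and the intersection form polarizes the latter up to sign. Hence
$$H^{2m}(X_F)=H_F\oplus V_F. \tag{1}$$

**Proposition 1.**

1. *We have $r(d,\emptyset)=\rho(Y)$ and $r(e,\Lambda)=r(e,\emptyset)+|\Lambda|$.*
2. *For $3\le e\le d$ we have $\kappa\le r(e-1,\emptyset)-r(e,\emptyset)\le\delta\kappa$.*
3. *We have $V_F^{m+1,m-1}\ne0$.*

*In particular, for $Y=P$ we have $r(e,\Lambda)=1+(d-e)\kappa+|\Lambda|$.*

### 1.2. Proof of Proposition 1

All the assertions can be checked at $F=F_0$.

#### 1.2.1. The case of projective space

Let $\widetilde C_k\subset Z\times X_0$ be the set of pairs $(z,x)$ such that $x$ lies on the line through $z$ and $o_k$. It is a $\mathbb P^1$-bundle over $Z$ and a desingularization of $C_k$. As a correspondence, it defines a morphism of Hodge structures
$$c_k:H^{2m-2}(Z)(-1)\longrightarrow H^{2m}(X_0).$$
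These maps are familiar from the inductive structure of Fermat varieties [SK], [Ra].

**Lemma 2.** *We have $c_k(h^{m-1})=h^m$, and $c_k(T)$ is orthogonal to $h^m$. For every proper subset $J$ of $\{0,\dots,d-1\}$, the map*
$$T^{J}\to H^{2m}(X_0),\qquad(\alpha_k)\mapsto\sum_{k\in J}c_k(\alpha_k)$$
*is injective.*

*Proof.* The cone over a general linear section of $Z$ is a linear section of $X_0$. This gives the first formula.

For $k'\neq k$, the hyperplane $\{\ell_{0,k'}=0\}$ cuts $\widetilde C_k$ along the section $Z$. Hence $c_k(\alpha)\cdot h^m=\alpha\cdot h^{m-1}$, which vanishes for $\alpha\in T$. Moreover $C_k$ and $C_{k'}$ meet transversally in $X_0$ along $Z$, so
$$c_k(\alpha)\cdot c_{k'}(\beta)=\alpha\cdot\beta\qquad(k\ne k'). \tag{2}$$

Let $\Gamma\subset Z\times P$ be the $\mathbb P^2$-bundle whose fibre over $z$ is the plane spanned by $z$ and the line containing the vertices. The form $G$ vanishes on $\Gamma$. So the intersection of $\Gamma$ with $Z\times X_0$ is the divisor of $f_0$ on $\Gamma$, which is $\sum_k\widetilde C_k$.

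It follows that $\sum_{k=0}^{d-1}c_k(\alpha)$ is restricted from $P$, and hence is a multiple of $h^m$. For $\alpha\in T$ it is also orthogonal to $h^m$, so it is zero. Together with (2), this gives
$$c_k(\alpha)\cdot c_k(\beta)=(1-d)\,\alpha\cdot\beta\qquad(\alpha,\beta\in T). \tag{3}$$

Suppose now that $\sum_{k\in J}c_k(\alpha_k)=0$. Pairing with $c_{k'}(T)$ for some $k'\notin J$ gives $\sum_{k\in J}\alpha_k=0$. Pairing with $c_k(T)$ for $k\in J$, and using (2) and (3), then gives $-d\,\alpha_k=0$. ∎

Put $\lambda_a=[L_a]-h^m/d$. For $a'=(a_1,\dots,a_m)$, let $\lambda_{a'}\in T$ be the analogous class on $Z$. Then
$$\lambda_a=c_{a_0}(\lambda_{a'}).$$

The classes $\lambda_{a'}$ with $a'\in\{0,\dots,d-2\}^m$ are linearly independent. This is clear when $Z$ consists of $d$ points. It follows in general by induction, applying Lemma 2 to $Z$ in place of $X_0$.

The space $H^{2m-2}(\widetilde C_k)$ is spanned by the classes pulled back from $Z$ and the classes supported on the section that is contracted to $o_k$. The latter have zero Gysin image in $H^{2m}(X_0)$. So, when $Y=P$,
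$$H_{F_0}=\mathbb Q\,h^m\ \oplus\ \bigoplus_{k=e}^{d-1}c_k(T)\ \oplus\ \bigoplus_{a\in\Lambda}\mathbb Q\,\lambda_a . \tag{4}$$
To see that the sum is direct, note that every coordinate of $a\in\Lambda$ is at most $e-2$. We may therefore apply Lemma 2 with $J$ the complement of $\{e-1\}$, together with the independence of the $\lambda_{a'}$. This proves assertions 1 and 2 for $P$.

Let $g=\dim T^{m,m-2}$. By (4), the $(m+1,m-1)$-part of $H_{F_0}$ has dimension $(d-e)g$. By Lemma 2, we have $h^{m+1,m-1}(X_0)\ge(d-1)g$. This Hodge number is also positive: by Griffiths' theorem it is the dimension of the Jacobian ring in degree $md-2m-2\ge0$. Since $e\ge2$, it exceeds $(d-e)g$. This proves assertion 3 for $P$.

#### 1.2.2. The general case

Write $X=\pi^{-1}(X_0)$. Let $H^Y(e,\Lambda)\subset H^{2m}(X)$ and $H^P(e,\Lambda)\subset H^{2m}(X_0)$ be the spaces $H_{F_0}$ for $Y$ and for $P$. The finite map $\pi:X\to X_0$ satisfies
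$$\pi^*H^P(e,\Lambda)\subset H^Y(e,\Lambda),\qquad \pi_*H^Y(e,\Lambda)\subset H^P(e,\Lambda),\qquad \pi_*\pi^*=\delta. \tag{5}$$

By the projection formula, $\pi^*$ embeds $H^P(e,\Lambda)^\perp$ in $H^Y(e,\Lambda)^\perp$. This gives assertion 3.

We have $H^Y(d,\emptyset)=H^{2m}(Y)$. Since each $\pi^{-1}(L_a)$ is irreducible, the quotient $H^Y(e,\Lambda)/H^Y(e,\emptyset)$ is spanned by the Hodge classes $\pi^*[L_a]$, $a\in\Lambda$. They are independent in this quotient by (4) and (5). This gives assertion 1.

For assertion 2, put
$$Q=H^Y(e-1,\emptyset)/H^Y(e,\emptyset).$$
By (4) and (5), $Q$ contains a copy of $T(-1)$. Polarizable Hodge structures are semisimple, so it remains to show that $Q$ is a subquotient of $T(-1)^{\oplus\delta}$.

Let $Y'=\pi^{-1}\{\ell_{0,e-1}=0\}$ and $D=\pi^{-1}(C_{e-1})=X\cap Y'$. The ample divisor $D\subset Y'$ is smooth except at the $\delta$ points over $o_{e-1}$, where it is locally a cone over $Z$.

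Let $\widetilde Y'$ be the blow-up of $Y'$ at these points, with exceptional divisors $\Delta_i\simeq\mathbb P^{2m-1}$. The strict transform $\widetilde D$ is smooth and meets $\Delta_i$ in a copy $Z_i$ of $Z$. The Gysin map $H^{2m-2}(\widetilde D)(-1)\to Q$ is surjective. It therefore suffices to show that it vanishes on the kernel of
$$H^{2m-2}(\widetilde D)\longrightarrow\bigoplus_{i=1}^\delta H^{2m-2}(Z_i)/\mathbb Q h^{m-1}\simeq T^{\oplus\delta}.$$

By Mayer–Vietoris, a class in this kernel extends to $\widetilde D\cup\bigcup_i\Delta_i$. The complement of this divisor is $Y'\setminus D$, which is smooth and affine of dimension $2m$. So $H^{2m-1}_c(Y'\setminus D)=0$, and the class extends to $\widetilde Y'$.

By the Lefschetz hyperplane theorem, $H^{2m-2}(\widetilde Y')$ is spanned by classes $\beta\in H^{2m-2}(Y)$ and by classes supported on the $\Delta_i$. The Gysin image of $\beta|_{\widetilde D}$ is $(\beta h)|_X\in H^{2m}(Y)$. The classes supported on $\Delta_i$ have Gysin image zero, because $Z_i$ is contracted to a point of $X$. In both cases the image in $Q$ is zero. ∎

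## 2. The monodromy result

### 2.1. Reminders on Hodge theory and the Radon transform

We use the following results of Deligne [D1, §§3.2, 4.1, 4.2].

**(a)** If $M$ is a smooth variety, then $W_kH^k(M)$ is the image of $H^k(\overline M)$ for any smooth compactification $\overline M$.

**(b)** In a smooth projective family over a smooth connected variety, the monodromy representation is semisimple. Every invariant class on a fibre extends to any smooth compactification of the total space. The invariant classes form a constant sub-variation of Hodge structure.

We also use the standard fact that the Hodge classes in a very general fibre of a variation of Hodge structure form a subspace stable under monodromy.

Let $\Pi$ be a projective space of dimension $n$. Let $p_1,p_2$ be the projections of the incidence variety to $\Pi$ and to the dual space $\Pi^\vee$. For a complex of sheaves $\mathcal K$ on $\Pi$, put
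$$\operatorname{Rad}\mathcal K=Rp_{2*}\,p_1^*\mathcal K\,[n-1].$$

**(c)** (Brylinski [Br]; see also [KW, Chapter IV].) The functor ${}^p\mathcal H^0\operatorname{Rad}$ induces an equivalence between the categories of perverse sheaves on $\Pi$ and on $\Pi^\vee$, each taken modulo the constant perverse sheaves.

The next lemma is a standard consequence of (c). For other uses of perverse sheaves in monodromy problems with base locus, see [OS].

**Lemma 3.** *Let $U\subset\Pi$ be a smooth connected locally closed subvariety of dimension $2m+1$. As the hyperplane $H$ varies in a suitable dense Zariski open subset of $\Pi^\vee$, the spaces*
$$\operatorname{Im}\bigl(H^{2m}_c(U\cap H,\mathbb C)\to H^{2m}(U\cap H,\mathbb C)\bigr)$$
*form a local system with at most one nontrivial composition factor, counted with multiplicity.*

*Proof.* Let $\mathcal K$ be the intersection complex of the closure $\overline U$. It is a simple perverse sheaf on $\Pi$, and $\mathcal K|_U=\mathbb C[2m+1]$. By (c), the perverse sheaf ${}^p\mathcal H^0\operatorname{Rad}\mathcal K$ has at most one nonconstant composition factor.

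On a dense open set, this perverse sheaf is the shift of a local system with fibres $H^{-1}(H,\mathcal K|_H)$. The restriction of a simple perverse sheaf to an open set is simple or zero. So this local system has at most one nontrivial composition factor.

Since $U\cap H$ is open in $\overline U\cap H$, the map in the statement factors as
$$H^{2m}_c(U\cap H,\mathbb C)\longrightarrow H^{-1}(H,\mathcal K|_H)\longrightarrow H^{2m}(U\cap H,\mathbb C).$$
After shrinking the open set, these are maps of local systems. The image of the composite is a subquotient of the middle term. ∎

### 2.2. Irreducibility

We return to the notation of Section 1.1.

**Proposition 2.** *The representation of $\pi_1(\mathcal S,F)$ on $V_F\otimes\mathbb C$ is irreducible and has infinite image. For very general $F\in\mathcal S$ we have $\rho(X_F)=r(e,\Lambda)$.*

We first exclude trivial subrepresentations.

**Lemma 4.** *The space $V_F$ contains no nonzero invariant class.*

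*Proof.* Let $\mathcal X\to\mathcal S$ be the universal family, and let $\mathcal U\subset\mathcal X$ be the open subset with fibres $U_F$. Then $\mathcal U$ is also a dense open subset of
$$\mathcal Q=\{(x,F)\in U\times\mathbb P(E):F(x)=0\},$$
which is a projective bundle over $U$.

Let $\eta$ be the hyperplane class of $\mathbb P(E)$. By (a) and the projective bundle formula, $W_{2m}H^{2m}(\mathcal Q)$ is spanned by the products $\eta^i\beta$ with $\beta\in H^{2m-2i}(Y)$. By (a) again, the same products span $W_{2m}H^{2m}(\mathcal U)$.

Let $\lambda\in V_F$ be invariant. By (b) it extends to a smooth compactification of $\mathcal X$. So $\lambda|_{U_F}$ is the restriction of a class in $W_{2m}H^{2m}(\mathcal U)$. Since $\eta$ vanishes on $U_F$, there is $\beta\in H^{2m}(Y)$ with $\lambda-\beta\in N_F$. Thus $\lambda\in H_F\cap V_F$, which is zero by (1). ∎

*End of the proof of Proposition 2.* By Poincaré duality, the image of $H^{2m}_c(U_F)\to H^{2m}(X_F)$ is $N_F^\perp$, which contains $V_F$. Also $V_F\cap N_F=0$. Restriction to $U_F$ therefore embeds $V_F$ in
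$$\operatorname{Im}\bigl(H^{2m}_c(U_F)\to H^{2m}(U_F)\bigr).$$

By Lemma 1, the $U_F$ are the hyperplane sections of $U$ for a projective embedding. Replacing $\mathcal S$ by a dense Zariski open subset does not change the monodromy group of $V_F$. So Lemma 3 shows that $V_F\otimes\mathbb C$ has at most one nontrivial composition factor.

By semisimplicity and Lemma 4, it has no trivial factor. It is nonzero by Proposition 1(3). Hence it is irreducible.

Suppose that the monodromy group were finite. By (b), the Hodge decomposition of $V_F$ would then be constant on a finite étale cover of $\mathcal S$. The spaces $V_F^{m+1,m-1}$ would form a nonzero proper local subsystem on $\mathcal S$, contradicting irreducibility.

Finally, for very general $F$ the Hodge classes in $V_F$ form a subrepresentation. It is proper by Proposition 1(3), hence zero. The formula for $\rho(X_F)$ follows from (1). ∎

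## 3. Proof of Theorems 1 and 2

### 3.1. Proof of Theorem 2

Let $e_0$ be the least integer $e\ge2$ such that
$$\binom{e+m-1}{m+1}\ge\delta\kappa-1 .$$

**Corollary 1.** *Suppose that $md\ge2m+2$ and $e_0\le d$. Then every integer $r$ with*
$$\rho(Y)\le r<\rho(Y)+(d-e_0+1)\kappa$$
*equals $r(e,\Lambda)$ for some $e$ and $\Lambda$. Hence it equals $\rho(X)$ for some smooth $X\in|\mathcal O(d)|$.*

*Proof.* For $e_0\le e\le d$ there are staircases of every cardinality from $0$ to $\delta\kappa-1$. By Proposition 1(1), the numbers $r(e,\Lambda)$ include all the integers of the interval
$$\bigl[\,r(e,\emptyset),\ r(e,\emptyset)+\delta\kappa-1\,\bigr].$$

Let $e$ decrease from $d$ to $e_0$. The first interval begins at $\rho(Y)$. By the upper bound in Proposition 1(2), consecutive intervals leave no gap. By the lower bound, the last interval begins at or after $\rho(Y)+(d-e_0)\kappa$. The final assertion is Proposition 2. ∎

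We now take $f_s=x_s^d+y_s^d$, so that $Z$ is the Fermat hypersurface of dimension $2m-2$. The following estimate is proved in Section 3.3.

**Proposition 3.** *There is a constant $C_m$ such that, for the Fermat hypersurface $Z$ of any degree $d>2m$,*
$$(2m-1)!!\,(d-2m)^m\le\kappa\le C_m\,d^m .$$

*End of the proof of Theorem 2.* The upper bound gives $e_0=O(d^{m/(m+1)})$. In particular Corollary 1 applies for large $d$. The lower bound then gives
$$(d-e_0+1)\kappa\ \ge\ (2m-1)!!\,d^{\,m+1}-O\bigl(d^{\,m+1-\frac1{m+1}}\bigr).$$
This proves the first assertion for large $d$. We enlarge $C$ so that the range is empty for the remaining degrees.

For $Y=P$, the Hodge classes of a very general $X_F$ are spanned by $h^m$, the classes $[L_a]$, and the images of Hodge classes of $Z$ under the cone correspondences. So the Hodge conjecture for $Z$ implies it for $X_F$. It holds for $Z$ when $m\le2$, since then $\dim Z\le2$. It also holds for Fermat hypersurfaces of prime degree [Ra], [Sh]. ∎

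### 3.2. Proof of Theorem 1

Here $m=1$, $\delta=1$ and $\kappa=d-1$. We choose all the forms $\ell_{s,k}$ with rational coefficients. Then $B$ is a union of lines defined over $\mathbb Q$, and the family over $\mathcal S$ is defined over $\mathbb Q$.

The integer $e_0$ is the least one with $e_0(e_0-1)\ge2(d-2)$. So $e_0\le d$ and $e_0<\sqrt{2d}+2$. By Corollary 1, each $r$ in the range of Theorem 1 equals $r(e,\Lambda)$ for some $e$ and $\Lambda$, which we now fix.

Let $M_F\subset H^2(X_F,\mathbb Z)$ be the subgroup generated by $h$ and the lines of $B$. Then $M_F\otimes\mathbb Q=H_F$, so $M_F$ has rank $r$.

#### 3.2.1. The subgroup $M_F$ is saturated

This property is constant on $\mathcal S$, so we may take $F$ general. The Lefschetz theorem for a general hyperplane section of a smooth quasi-projective threefold gives $H_i(U,U_F;\mathbb Z)=0$ for $i\le2$ [GM, Part II]. Thus $H^2(U,\mathbb Z)\to H^2(U_F,\mathbb Z)$ is injective with torsion-free cokernel.

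If $e=d$, then $U$ is the complement of a union of lines, and $H^2(U,\mathbb Z)=\mathbb Zh$. If $e<d$, then $h|_U=0$ and $H_1(U,\mathbb Z)\simeq\mathbb Z^{d-e-1}$, so $H^2(U,\mathbb Z)$ is torsion-free. In both cases it follows that $H^2(U_F,\mathbb Z)/\mathbb Zh$ is torsion-free.

The kernel of $H^2(X_F,\mathbb Z)\to H^2(U_F,\mathbb Z)$ is generated by the lines of $B$. So $H^2(X_F,\mathbb Z)/M_F$ embeds in $H^2(U_F,\mathbb Z)/\mathbb Zh$, and is torsion-free.

#### 3.2.2. Choice of a rational member

We use the specialization argument of Terasoma [Te]. The arithmetic fundamental group of $\mathcal S_{\mathbb Q}$ acts on the cohomology $H^2(\,\cdot\,,\mathbb Q_2(1))$ of a geometric fibre. Its image is a compact $2$-adic Lie group.

Since $\mathcal S$ is open in a projective space over $\mathbb Q$, Hilbert's irreducibility theorem for such groups [Se, §10.6] provides $F\in\mathcal S(\mathbb Q)$ for which the Galois group of $\mathbb Q$ has this same image. In particular, the Galois image contains the topological monodromy group.

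The class of a divisor on $X_F$ has a finite Galois orbit, hence a finite monodromy orbit. So does its component in $V_F$. The vectors of $V_F$ with finite orbit form a subrepresentation, on which monodromy acts through a finite group. By Proposition 2 this subrepresentation is zero.

Thus every divisor class lies in $H_F$. Since $M_F$ is saturated, $\operatorname{Pic}(X_{F,\mathbb C})=M_F$. ∎

### 3.3. Proof of Proposition 3: the asymptotic estimate

For $x\in\mathbb R/\mathbb Z$, let $\langle x\rangle\in[0,1)$ be its representative, and put $\psi(x)=\langle x\rangle-\tfrac12$. By [Ra], [Sh], the number $\kappa$ counts the tuples $\alpha=(\alpha_1,\dots,\alpha_{2m})$ of nonzero elements of $\frac1d\mathbb Z/\mathbb Z$ such that
$$\sum_{i=1}^{2m}\psi(t\alpha_i)=0\qquad\text{for all }t\in(\mathbb Z/d)^\times. \tag{6}$$
Aoki [Ao] studies these tuples in much more detail. We give a direct argument for the bounds that we need.

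*Lower bound.* Choose a partition of $\{1,\dots,2m\}$ into pairs, which can be done in $(2m-1)!!$ ways. Give opposite values to the two members of each pair, so that all $2m$ values are distinct. There are at least $(d-2m)^m$ such choices. Each satisfies (6) and determines the partition.

*Upper bound.* We claim that there is an integer $R$, depending only on $m$, with the following property. For every solution $\alpha$ of (6) and every index $i$, there is a relation
$$u\alpha_i+v\alpha_j=0,\qquad j\ne i,\quad 1\le u\le R,\quad |v|\le R. \tag{7}$$

Suppose not. After permuting indices, we obtain a sequence of solutions $\alpha^{(\nu)}$, of degrees $d_\nu$, such that the order of $u\alpha^{(\nu)}_1+v\alpha_j^{(\nu)}$ tends to infinity for all fixed $u\neq0$, $v$ and $j\ne1$.

Let $\mu_\nu$ be the uniform probability measure on the $(\mathbb Z/d_\nu)^\times$-orbit of $\alpha^{(\nu)}$. After passing to a subsequence, $\mu_\nu$ converges weakly to a measure $\mu$ on $(\mathbb R/\mathbb Z)^{2m}$. We may also assume that the order of each $\alpha^{(\nu)}_j$ is either constant or tends to infinity.

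The mean of the primitive $q$-th roots of unity has absolute value at most $1/\varphi(q)$. So the Fourier coefficient of $\mu$ at the character $ux_1+vx_j$ vanishes whenever $u\neq0$ and $j\neq1$. Under $\mu$, the coordinate $x_1$ is therefore uniformly distributed and independent of each other coordinate $x_j$.

In the same way, the law of each $x_j$ is either Lebesgue measure or the uniform measure on the elements of a fixed order greater than $1$. In particular it gives no mass to $0$.

Hence the bounded function $\psi(x_1)\sum_j\psi(x_j)$ is continuous $\mu$-almost everywhere. By (6), its integral against each $\mu_\nu$ is zero, so its integral against $\mu$ is zero. By independence, however, this integral equals $\int_0^1\psi^2=1/12$. This contradiction proves the claim.

Now fix one relation (7) for each $i$; the number of possible choices is bounded in terms of $m$. Join $i$ to $j$ by an edge when $v\ne0$. Along an edge, each of $\alpha_i,\alpha_j$ determines the other up to $R$ possibilities. At an isolated vertex we have $v=0$, so $\alpha_i$ takes at most $R$ values. There are at most $m$ components with two or more vertices, and each contributes $O(d)$ choices. Thus $\kappa=O(d^m)$. ∎
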